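# Orthogonal Projections and Paramodular Newforms

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

For a positive integer $N$, the paramodular group of level $N$ is

$$
\mathrm K(N)=\mathrm{Sp}(4,\mathbb Q)\cap
\begin{bmatrix}
\mathbb Z&N\mathbb Z&\mathbb Z&\mathbb Z\\
\mathbb Z&\mathbb Z&\mathbb Z&N^{-1}\mathbb Z\\
\mathbb Z&N\mathbb Z&\mathbb Z&\mathbb Z\\
N\mathbb Z&N\mathbb Z&N\mathbb Z&\mathbb Z
\end{bmatrix}.
$$

Brumer and Kramer [BK] conjecture that weight two newforms for these groups account for the $L$-functions of abelian surfaces over $\mathbb Q$ with endomorphism ring $\mathbb Z$. Comparing Euler factors requires the Hecke eigenvalues of a newform, which is usually known through its Fourier expansion. When $p^2\mid N$, the paramodular Hecke operators at $p$ cannot be written with block upper triangular matrices, so their action cannot be read directly from that expansion.

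Johnson-Leung, Roberts and Schmidt [JRS] overcame this by passing to the smaller *stable Klingen* groups, which do have block upper triangular operators. Their main theorem recovers the paramodular eigenvalues from these operators. To prove it, they determine the dimensions of the spaces of stable Klingen vectors in all irreducible representations with trivial central character. This takes double coset calculations in induced representations, $P_3$-filtrations and zeta integrals [JRS, Chaps. 4, 5]. They then apply recursions for Whittaker functions [JRS, Chap. 6]. We know of no other proof; the recent work [PRY] on these groups concerns cusps and dimensions.

In this paper we prove the whole theorem without those tools. The idea is that the local components of a cusp form are unitary, so that averages over compact groups are orthogonal projections. We can therefore take adjoints and compute norms, and we never need the dimension of a space of stable Klingen vectors. Part I contains the local argument, and Part II applies it to modular forms.

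### 1.1 Local results

Let $v$ be a newform of norm one in an irreducible, admissible, unitary representation of $\mathrm{GSp}(4,\mathbb Q_p)$ with trivial central character and paramodular level $n\ge2$. Let $\lambda$ and $\mu$ be its paramodular Hecke eigenvalues. Write $T=T^s_{0,1}$ and $U=T^s_{1,0}$ for the stable Klingen Hecke operators, $\tau$ and $\eta$ for the level raising operators, and $\sigma$ for the level lowering operator. These are defined in Sect. 3.2.

**Below the paramodular level.** Let $P_n$ be the projection onto the paramodular vectors of level $n$, and $e_{n-1}$ the projection onto the stable Klingen vectors of level $n-1$. Lemma 4.1 shows that, on stable Klingen vectors of level $n$,

$$\sigma-e_{n-1}=(1+p^{-1})\,\sigma P_n .$$

Applying this identity to $v$, $Tv$ and $Uv$ gives, respectively,

$$\|\sigma v\|^2=-\frac{\mu}{p^2(p+1)},\qquad T\sigma v=\lambda\,\sigma v,\qquad U\sigma v=(\mu+p^2)\,\sigma v .$$

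**At the paramodular level.** In Theorem 4.3 we evaluate one vector in two ways and obtain

$$T^2v-\lambda Tv+p(\mu+p^2)v=p\,Uv,\qquad \|Tv\|^2=p^4+\frac{p^2\mu}{p+1}.$$

The Cauchy–Schwarz inequality then decides whether $v$ is an eigenvector of $T$.

### 1.2 Results about Siegel modular forms

Let $N$ and $k$ be positive integers. Let $F\in S_k(\mathrm K(N))$ be a newform that is an eigenvector of $T(1,1,q,q)$ and $T(1,q,q,q^2)$ for almost all primes $q\nmid N$. By a theorem of Schmidt, recalled as Theorem 5.1, $F$ is an eigenvector at every prime and generates an irreducible representation $\otimes_v\pi_v$. Write

$$T(1,1,p,p)F=p^{k-3}\lambda_pF,\qquad T(1,p,p,p^2)F=p^{2(k-3)}\mu_pF .$$

The local operators above induce operators $T^s_{0,1}(p)$, $T^s_{1,0}(p)$, $\tau_p$, $\eta_p$ and $\sigma_p$ on modular forms (see Sect. 5).

**The main theorem.** The following is [JRS, Theorem 12.1.2].

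**Theorem 1.1.** *Let $F$ be as above, and let $p$ be a prime with $p^2\mid N$. Then*

$$\mu_p=0\iff\sigma_pF=0\iff T^s_{1,0}(p)F=0 ,$$

*and the following hold.*

1. *If $p^3\mid N$, then $\sigma_p^2F=0$.*
2. *$\mu_pF=p^4\tau_p^2\sigma_pF-p^2\eta_p\sigma_pF$.*
3. *If $\mu_p\ne0$, then $\pi_p$ is generic, $\sigma_pF\neq0$, and*
$$T^s_{0,1}(p)\sigma_pF=\lambda_p\,\sigma_pF,\qquad T^s_{1,0}(p)\sigma_pF=(\mu_p+p^2)\,\sigma_pF .$$
4. *Suppose that $\mu_p=0$, so that $T^s_{1,0}(p)F=0$. Then $F$ is an eigenvector of $T^s_{0,1}(p)$ exactly when*
$$T^s_{0,1}(p)F=(1+p^{-1})^{-1}\lambda_pF,$$
*and when this happens $\pi_p$ is non-generic. Otherwise $\pi_p$ is generic and*
$$T^s_{0,1}(p)^2F=-p^3F+\lambda_pT^s_{0,1}(p)F .$$

**Earlier work.** Besides Schmidt's theorem, which is needed to state Theorem 1.1, we quote only the facts from [RS] listed in Sect. 2.2. The proof in [JRS] uses them too, and none involves stable Klingen vectors. Among them is the table of paramodular eigenvalues. We use it only to translate the condition "$\mu=0$ and $\lambda=\pm p(p+1)$" into "non-generic"; no identity or vanishing statement depends on it.

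We assume no result of [JRS], but we borrow several things from that work. The groups, the operators and the elementary rules reproved in Sect. 3 come from its Chap. 3. Statement (2), and the fact that $\sigma v$ is proportional to $e_{n-1}v$ (the *shadow* of $v$, up to a scalar), are obtained in its Sect. 5.2 by manipulations close to ours. The orbit count (4.7) is a variant of a calculation in its Sect. 3.9. The use of Iwahori factorizations is standard [C, Sect. 4]. The use of inner products is modeled on the treatment by Ogg [O] and Li [L] of the eigenvalues of elliptic newforms at primes dividing the level.

# Part I. Local Theory

## 2 Background

In this section we fix notation and state the facts that we quote.

### 2.1 Groups and averages

Let $\mathfrak o=\mathbb Z_p$ and $\mathfrak p=p\mathbb Z_p$. Summation variables $a,b,c,d$ run over $0,\dots,p-1$. We define $G=\mathrm{GSp}(4,\mathbb Q_p)$ with respect to $J$, where

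$$
J=\begin{bmatrix}&&&1\\&&1&\\&-1&&\\-1&&&\end{bmatrix}.
$$

We will use the elements

$$
h(a,b,c)=\begin{bmatrix}1&a&b&c\\&1&&b\\&&1&-a\\&&&1\end{bmatrix},\quad
t_m=\begin{bmatrix}&&&-p^{-m}\\&1&&\\&&1&\\p^m&&&\end{bmatrix},\quad
u_m=\begin{bmatrix}&&1&\\&&&-1\\p^m&&&\\&-p^m&&\end{bmatrix},
$$

$$\eta=\mathrm{diag}(p^{-1},1,1,p),\qquad \Delta=\mathrm{diag}(p,p,1,1).$$

Let $M$ be the group of all $\mathrm{diag}(z,A,z^{-1}\det A)$ with $z\in\mathfrak o^\times$ and $A\in\mathrm{GL}(2,\mathfrak o)$. For $A\in\mathrm{SL}(2,\mathfrak o)$ put $\ell(A)=\mathrm{diag}(1,A,1)$, and let

$$s=\ell\left(\begin{bmatrix}&1\\-1&\end{bmatrix}\right),\qquad r(d)=\ell\left(\begin{bmatrix}1&d\\&1\end{bmatrix}\right).$$

Matrix multiplication gives

$$
\begin{gathered}
h(a,b,c)\,h(a',b',c')=h(a+a',\,b+b',\,c+c'+ab'-a'b),\\
\ell(A)\,h(a,b,c)\,\ell(A)^{-1}=h\big((a,b)A^{-1},c\big),
\end{gathered}\tag{2.1}
$$

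$$\eta^{-1}h(a,b,c)\,\eta=h(pa,pb,p^2c),\qquad \Delta\, h(a,b,c)\,\Delta^{-1}=h(a,pb,pc),\tag{2.2}$$

$$t_m^2\in M,\qquad \eta=t_{m+1}t_m^{-1},\qquad \Delta t_m\Delta^{-1}=t_{m-1}.\tag{2.3}$$

Throughout Part I, $(\pi,V)$ is a smooth representation of $G$ on which the center acts trivially, with a $G$-invariant inner product that is linear in the first variable. We write $gx$ for $\pi(g)x$.

For a compact subgroup $C$ of $G$, let $e_C$ be the average over $C$. It is the orthogonal projection onto the $C$-fixed vectors. For compact subgroups $A,B,C$ we have

$$e_Cx=e_Ax\qquad\text{if } C=AB \text{ and } B \text{ fixes } x,\tag{2.4}$$

$$e_C\,g\,e_A=e_C\,g\qquad\text{if } gAg^{-1}\subset C.\tag{2.5}$$

Indeed, both sides of (2.4) are the mean of the finite orbit $Cx=Ax$, and (2.5) holds because $e_C\kappa=e_C$ for $\kappa\in C$. If $C$ is also open, the Hecke operator of $CgC$ acts on $C$-fixed vectors as $[C:C\cap gCg^{-1}]\,e_Cg$.

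### 2.2 Paramodular newforms

For $m\ge0$, the paramodular group $\mathrm K(\mathfrak p^m)$ consists of the elements of $G$ that have unit similitude factor and lie in

$$
\begin{bmatrix}
\mathfrak o&\mathfrak o&\mathfrak o&\mathfrak p^{-m}\\
\mathfrak p^m&\mathfrak o&\mathfrak o&\mathfrak o\\
\mathfrak p^m&\mathfrak o&\mathfrak o&\mathfrak o\\
\mathfrak p^m&\mathfrak p^m&\mathfrak p^m&\mathfrak o
\end{bmatrix}.
$$

It contains $t_m$ and is normalized by $u_m$. Let $V(m)$ be its space of fixed vectors, and let $P_m=e_{\mathrm K(\mathfrak p^m)}$. For $m\ge1$, the double cosets of $\Delta$ and $p\eta^{-1}$ consist of $p(p+1)^2$ and $p^3(p+1)$ cosets [RS, Lemma 6.1.2]. The paramodular Hecke operators on $V(m)$ are therefore

$$T_{0,1}=p(p+1)^2P_m\Delta,\qquad T_{1,0}=p^3(p+1)P_m\eta^{-1}.\tag{2.6}$$

Suppose that $\pi$ is irreducible and admissible, and that some $V(m)$ is non-zero. The least such $m$ is the *paramodular level* $n$ of $\pi$, and $\dim V(n)=1$ [RS, Theorem 7.5.1]. Let $\lambda$ and $\mu$ be the eigenvalues of $T_{0,1}$ and $T_{1,0}$ on $V(n)$.

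These eigenvalues are listed in [RS, Table A.14], which is reprinted in the appendix of [JRS]. In Sect. 4.3 we will use the following entries, for $n\ge2$.

**(E1)** If $\pi$ is non-generic, then it has type IIb, IVb, Vb, Vc or XIb. Type IVb is never unitary [RS, Table A.2]. For the other four types, $\mu=0$ and $\lambda=\pm p(p+1)$.

**(E2)** If $\pi$ is generic and $\mu=0$, then $\pi$ is one of the irreducible induced representations below, the character $\xi$ is unramified, and $\lambda=p^{3/2}(\xi(p)+\xi(p)^{-1})$.

| type | $\pi$ | $\xi$ | $\xi^{-2}$ |
|---|---|---|---|
| I | $\chi_1\times\chi_2\rtimes\chi_0$ | $\chi_0$ | $\chi_1\chi_2$ |
| I | $\chi_1\times\chi_2\rtimes\chi_0$ | $\chi_1\chi_0$ | $\chi_1^{-1}\chi_2$ |
| IIa | $\chi\,\mathrm{St}_{\mathrm{GL}(2)}\rtimes\chi_0$ | $\chi_0$ | $\chi^2$ |
| X | $\rho\rtimes\chi_0$ | $\chi_0$ | $\omega_\rho$ |

The last column expresses the triviality of the central character. In each row, the irreducibility conditions defining the type [RS, Sect. 2.2] require this entry to differ from $|\cdot|^{\pm1}$. Hence $\xi(p)^2\ne p^{\pm1}$, and so $\lambda\neq\pm p(p+1)$.

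## 3 Stable Klingen Vectors

In this section we recall the groups and operators of [JRS] and prove the rules for them that we need.

### 3.1 Coset decompositions

Let $m\ge1$. The *stable Klingen group* $\mathrm K_s(\mathfrak p^m)$ consists of the elements of $\mathrm K(\mathfrak p^m)$ whose $(1,4)$ entry lies in $\mathfrak p^{1-m}$. It contains $M$ and the groups

$$H_m=h(\mathfrak o,\mathfrak o,\mathfrak p^{1-m}),\qquad \bar H_m={}^{t}h(\mathfrak p^m,\mathfrak p^m,\mathfrak p^m).$$

**Lemma 3.1.** *Let $m\ge1$. Then:*

1. $\mathrm K_s(\mathfrak p^m)=H_mM\bar H_m$.
2. *The element $t_m$ and the $p$ elements $h(0,0,cp^{-m})$ represent $\mathrm K(\mathfrak p^m)/\mathrm K_s(\mathfrak p^m)$.*
3. *Conjugation by $t_m^{\pm1}$ maps $\mathrm K_s(\mathfrak p^{m+1})$ into $\mathrm K_s(\mathfrak p^m)$.*

*Proof.* The map

$$g\longmapsto\begin{bmatrix}g_{11}&p^mg_{14}\\p^{-m}g_{41}&g_{44}\end{bmatrix}\bmod\mathfrak p$$

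is a homomorphism $\mathrm K(\mathfrak p^m)\to\mathrm{GL}(2,\mathbb F_p)$, and $\mathrm K_s(\mathfrak p^m)$ is the inverse image of the lower triangular subgroup. This gives (2).

It also shows that $g_{44}$ is a unit for $g\in\mathrm K_s(\mathfrak p^m)$. We can therefore clear the rest of the last column by left multiplication by $H_m$, and then the rest of the last row by right multiplication by $\bar H_m$. The resulting symplectic similitude lies in $M$. This gives (1).

Conjugation by $t_m^{\pm1}$ preserves $M$, maps $H_{m+1}$ onto $\bar H_m$, and maps $\bar H_{m+1}$ onto $h(\mathfrak p,\mathfrak p,\mathfrak p^{1-m})$. Thus (3) follows from (1). ∎

### 3.2 Operators

Let $V_s(m)$ be the space of vectors fixed by $\mathrm K_s(\mathfrak p^m)$, and let $e_m$ be the projection onto it. For $x\in V_s(m)$ define

$$\tau x=e_{m+1}x\in V_s(m+1),\qquad \sigma x=e_{m-1}\eta^{-1}x\in V_s(m-1)\quad(\text{if } m\ge2).$$

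Let $T=T^s_{0,1}$ and $U=T^s_{1,0}$ be the Hecke operators on $V_s(m)$ given by the $\mathrm K_s(\mathfrak p^m)$ double cosets of $\Delta$ and $p\eta^{-1}$. These four operators depend on $m$. In a composition, each is taken at the level reached by the preceding one.

**Lemma 3.2.** *Let $m\ge1$ and $x\in V_s(m)$. Then*

$$t_mx\in V_s(m+1),\qquad \eta x=t_{m+1}t_mx\in V_s(m+2),\tag{3.1}$$

$$\tau x=p^{-1}\sum_c h(0,0,cp^{-m})x,\qquad (p+1)P_mx=p\,\tau x+t_mx,\tag{3.2}$$

$$Tx=p^2(p+1)e_m\Delta x=\Big(s+\sum_d r(d)\Big)\sum_{b,c}h(0,b,cp^{1-m})\Delta x,\tag{3.3}$$

$$Ux=p^4e_m\eta^{-1}x=p^4\sigma\tau x.\tag{3.4}$$

*If $m\ge2$, then also*

$$\sigma x=p^{-3}\sum_{a,b,c}h(a,b,cp^{2-m})\eta^{-1}x,\tag{3.5}$$

$$Ux=p^4\tau\sigma x,\qquad \sigma Tx=T\sigma x.\tag{3.6}$$

*Proof.* Statement (3.1) follows from Lemma 3.1(3) and (2.3). Since $M\bar H_{m+1}$ fixes $x$, rule (2.4) gives $\tau x=e_{H_{m+1}}x$. This is the first formula in (3.2), and the second follows from Lemma 3.1(2).

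The decomposition of a matrix as $h\cdot\mathrm{diag}(z,A,z')\cdot{}^th'$ is unique, and diagonal conjugation respects it. We may therefore compute intersections factor by factor. By (2.2) and its transpose,

$$
\begin{aligned}
\mathrm K_s(\mathfrak p^m)\cap\Delta\,\mathrm K_s(\mathfrak p^m)\Delta^{-1}&=h(\mathfrak o,\mathfrak p,\mathfrak p^{2-m})\,M'\,\bar H_m,\\
\mathrm K_s(\mathfrak p^m)\cap\eta^{-1}\mathrm K_s(\mathfrak p^m)\,\eta&=h(\mathfrak p,\mathfrak p,\mathfrak p^{3-m})\,M\,\bar H_m,
\end{aligned}
$$

where $M'$ consists of the elements of $M$ with $(2,3)$ entry in $\mathfrak p$. As $s$ and the $r(d)$ represent $M/M'$, the first group has index $p^2(p+1)$, with the coset representatives displayed in (3.3). The second has index $p^4$. By (2.5) we also have $\sigma\tau x=e_m\eta^{-1}e_{H_{m+1}}x=e_m\eta^{-1}x$. This proves (3.3) and (3.4).

Now let $m\ge2$. The vector $\eta^{-1}x$ is fixed by $M\bar H_{m-1}$, and $\Delta x$ is fixed by $\bar H_m$. By (2.4),

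$$\sigma x=e_{H_{m-1}}\eta^{-1}x,\qquad e_m\Delta x=e_{H_mM}\,\Delta x .$$

The first formula gives (3.5), because $h(\mathfrak p,\mathfrak p,\mathfrak p^{3-m})$ fixes $\eta^{-1}x$. It also gives $\tau\sigma x=e_m\eta^{-1}x$, because $H_{m-1}\subset H_m$. Finally, $\eta^{-1}H_mM\eta$ and $\Delta H_{m-1}\Delta^{-1}$ lie in $\mathrm K_s(\mathfrak p^{m-1})$. By (2.5), both $\sigma Tx$ and $T\sigma x$ equal $p^2(p+1)e_{m-1}\Delta\eta^{-1}x$. ∎

## 4 Hecke Eigenvalues

In this section $\pi$ is irreducible, admissible and unitary, with paramodular level $n\ge2$. We fix $v\in V(n)$ with $\|v\|=1$, regard it as an element of $V_s(n)$, and put

$$w=\sigma v\in V_s(n-1).$$

Since $P_ne_n=P_n$, comparing (2.6) with (3.3) and (3.4) gives

$$(1+p^{-1})P_nTv=\lambda v,\qquad (1+p^{-1})P_nUv=\mu v.\tag{4.1}$$

In particular,

$$\langle Tv,v\rangle=\frac{p\lambda}{p+1},\qquad \langle Uv,v\rangle=\frac{p\mu}{p+1}.\tag{4.2}$$

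### 4.1 Below the paramodular level

The following lemma records what the absence of paramodular vectors below level $n$ says about $\tau$ and $\sigma$.

**Lemma 4.1.** *Let $2\le m\le n$. For $x\in V_s(m-1)$ and $y\in V_s(m)$,*

$$t_{m-1}x=-p\,\tau x,\qquad e_{m-1}\tau x=p^{-2}x,\tag{4.3}$$

$$\sigma y-e_{m-1}y=(1+p^{-1})\,\sigma P_my.\tag{4.4}$$

*Proof.* We have $P_{m-1}=0$, so the first identity follows from (3.2). It shows that $p\tau$ is an isometry on $V_s(m-1)$. Hence $\langle\tau x,x'\rangle=\langle\tau x,\tau x'\rangle=p^{-2}\langle x,x'\rangle$ for all $x'\in V_s(m-1)$, which is the second identity.

By (3.1), $\eta x=t_mt_{m-1}x$ lies in $V_s(m+1)$. Therefore

$$
\begin{aligned}
(p+1)\langle\sigma P_my,x\rangle
&=\langle p\,\tau y+t_my,\ \eta x\rangle &&\text{(by (3.2))}\\
&=p\langle y,\eta x\rangle+\langle y,t_{m-1}x\rangle\\
&=p\langle \sigma y,x\rangle-p\langle y,\tau x\rangle &&\text{(by (4.3))}\\
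&=p\langle\sigma y-e_{m-1}y,\ x\rangle .
\end{aligned}
$$

In the last step, $\langle y,\tau x\rangle=\langle y,x\rangle=\langle e_{m-1}y,x\rangle$. As $x\in V_s(m-1)$ is arbitrary, (4.4) follows. ∎

**Theorem 4.2.** *With the above notation:*

1. $\|w\|^2=-\dfrac{\mu}{p^2(p+1)}$ *and* $\|Uv\|=p^3\|w\|$.
2. $Tw=\lambda w$ *and* $Uw=(\mu+p^2)w$.
3. *If $n\ge3$, then* $\sigma w=0$.
4. $\mu v=p^4\tau^2w-p^2\eta w$.

*Proof.* By (3.6) we have $Uv=p^4\tau w$.

(1) Taking $m=n$ and $y=v$ in (4.4) gives $w=-p\,e_{n-1}v$. Hence, by (4.2),

$$\|w\|^2=-p\langle w,v\rangle=-p\langle\tau w,v\rangle=-p^{-3}\langle Uv,v\rangle=-\frac{\mu}{p^2(p+1)} .$$

The second formula holds because $p\tau$ is an isometry on $V_s(n-1)$.

(2) Take $m=n$ and $y=Uv=p^4\tau w$ in (4.4). Here $\sigma y=Uw$ by (3.4), and $e_{n-1}y=p^2w$ by (4.3). The right side is $\mu w$ by (4.1). Thus $Uw=(\mu+p^2)w$.

Next take $y=Tv$. By (3.6) and (4.1), we get $Tw-e_{n-1}Tv=\lambda w$. It remains to show that $Tv$ is orthogonal to every $x\in V_s(n-1)$. By (2.2) and (2.3), the vector $\Delta v$ is fixed by $h(0,0,\mathfrak p^{1-n})$ and by $t_{n-1}$. So (3.2) and (4.3) give

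$$\langle\Delta v,\tau x\rangle=\langle\Delta v,x\rangle=\langle\Delta v,t_{n-1}x\rangle=-p\langle\Delta v,\tau x\rangle .$$

Therefore $\langle Tv,x\rangle=p^2(p+1)\langle\Delta v,\tau x\rangle=0$.

(3) Since $P_{n-1}=0$, taking $m=n-1$ and $y=w$ in (4.4) gives $e_{n-2}w=\sigma w$. Now apply $e_{n-2}$ to

$$p^4\tau\sigma w=Uw=(\mu+p^2)w .$$

By (4.3) the result is $p^2\sigma w=(\mu+p^2)\sigma w$, that is, $\mu\,\sigma w=0$. If $\mu=0$, then $w=0$ by (1). So $\sigma w=0$ in either case.

(4) Using (4.1), (3.2), (4.3) and (3.1) in turn,

$$
\begin{aligned}
\mu v&=p^3(p+1)P_n\tau w=p^4\tau^2w+p^3t_n\tau w\\
&=p^4\tau^2w-p^2t_nt_{n-1}w=p^4\tau^2w-p^2\eta w .
\end{aligned}
$$

This proves the theorem. ∎

### 4.2 At the paramodular level

**Theorem 4.3.** *In $V_s(n)$ we have*

$$T^2v-\lambda Tv+p(\mu+p^2)v=p\,Uv,\qquad \|Tv\|^2=p^4+\frac{p^2\mu}{p+1}.$$

*Proof.* We evaluate the vector

$$X=p^2(p+1)\,e_n\Delta\, t_nTv$$

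in two ways. By (3.2) and (4.1), $t_nTv=p\lambda v-p\,\tau Tv$. Since $\Delta H_{n+1}\Delta^{-1}\subset H_n$, rule (2.5) gives $e_n\Delta\tau Tv=e_n\Delta Tv$. Hence

$$X=p\,(\lambda Tv-T^2v).\tag{4.5}$$

For the second evaluation, put

$$\Delta'=s\Delta s^{-1}=\mathrm{diag}(p,1,p,1),\qquad \delta=\Delta'^{-1}\Delta=\mathrm{diag}(1,p,p^{-1},1),\qquad E=e_nt_n .$$

We have $\Delta t_n=p\,t_n\Delta'^{-1}$ in $G$, and the center acts trivially. So $X=p^2(p+1)E\Delta'^{-1}Tv$. As $\Delta v$ is fixed by $h(0,0,\mathfrak p^{1-n})$, formula (3.3) becomes

$$Tv=p\sum_a h(a,0,0)\Delta'v+p\sum_{b,d}r(d)h(0,b,0)\Delta v,$$

and thus

$$\Delta'^{-1}Tv=p\sum_a h(a/p,0,0)v+p\sum_{b,d}r(pd)h(0,b,0)\,\delta v .$$

By Lemma 3.1(3), $Eg=E$ for all $g\in\mathrm K_s(\mathfrak p^{n+1})$. Setting $\phi(a,b)=E\,h(a/p,b/p,0)v$ for $a,b\in\mathfrak o$, we obtain

$$X=p^3(p+1)\sum_a\phi(a,0)+p^5(p+1)E\delta v.\tag{4.6}$$

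*The first term of (4.6).* The vector $v$ is fixed by $h(\mathfrak o,\mathfrak o,\mathfrak p^{-1})$ and by $M$. By (2.1), $\phi(a,b)$ depends only on $(a,b)$ modulo $\mathfrak p$ and is invariant under $\mathrm{SL}(2,\mathfrak o)$. Hence $\phi$ takes a single value $\phi_1$ on the non-zero elements of $\mathbb F_p^2$, while $\phi(0,0)=v$. It follows that

$$
\begin{aligned}
v+(p^2-1)\phi_1=\sum_{a,b}\phi(a,b)&=p^2E\eta w&&\text{(by (3.5) and (2.2))}\\
&=p^2t_{n-1}w&&\text{(by (3.1) and } t_n^2\in M)\\
&=-p^{-1}Uv&&\text{(by (4.3) and (3.6))}.
\end{aligned}
$$

Consequently

$$(p+1)\sum_a\phi(a,0)=(p+1)v+(p^2-1)\phi_1=pv-p^{-1}Uv.\tag{4.7}$$

*The second term of (4.6).* The coset representatives in Lemma 3.1(2), with $m=n$, commute with $\delta$ and so fix $\delta v$. Their inverses represent $\mathrm K_s(\mathfrak p^n)\backslash\mathrm K(\mathfrak p^n)$. By (2.4), $E\delta v=e_n\delta v=P_n\delta v$. Moreover, $\delta=g\eta^{-1}g^{-1}$ for $g=su_n$. This element normalizes $\mathrm K(\mathfrak p^n)$, so it commutes with $P_n$ and acts on the line $V(n)$ by a scalar. By (2.6),

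$$E\delta v=P_n\eta^{-1}v=\frac{\mu}{p^3(p+1)}\,v.\tag{4.8}$$

Substituting (4.7) and (4.8) into (4.6) gives

$$X=p^2(\mu+p^2)v-p^2Uv.\tag{4.9}$$

Comparison with (4.5) proves the first assertion. For the second, note that $e_n\Delta'v=e_n\Delta v$, so that

$$\langle X,v\rangle=p^2(p+1)\langle Tv,\Delta'v\rangle=\|Tv\|^2 .$$

By (4.9) and (4.2), the left side equals $p^4+p^2\mu/(p+1)$. ∎

### 4.3 Non-generic representations

**Corollary 4.4.** *The following are equivalent.*

1. *$\pi$ is non-generic.*
2. *$\mu=0$ and $\lambda=\pm p(p+1)$.*
3. *$\mu=0$ and $v$ is an eigenvector of $T$.*

*If they hold, then $Tv=(1+p^{-1})^{-1}\lambda v$.*

*Proof.* The equivalence of (1) and (2) is (E1) together with (E2).

Assume (2). By (4.2) and Theorem 4.3, $|\langle Tv,v\rangle|=p^2=\|Tv\|$. This is the case of equality in the Cauchy–Schwarz inequality, so $Tv$ is a multiple of $v$.

Assume (3), and write $Tv=\alpha v$. By (4.2), $\lambda=(1+p^{-1})\alpha$, which is the last assertion. Theorem 4.3 gives

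$$0=\alpha^2-\lambda\alpha+p^3=p^3-p^{-1}\alpha^2 .$$

Hence $\alpha=\pm p^2$ and $\lambda=\pm p(p+1)$. ∎

# Part II. Siegel Modular Forms

## 5 Proof of the Main Theorem

In this section we transfer the results of Sect. 4 to modular forms. Interchanging the first two coordinates converts the symplectic form of Part I into the classical one used in the introduction.

Let $\mathrm K_s(N)$ be the subgroup of $\mathrm K(N)$ whose $(2,4)$ entries lie in $N^{-1}\big(\prod_{q\mid N}q\big)\mathbb Z$. Write $N=N'p^n$ with $p\nmid N'$. For $m\ge1$, adelization $f\mapsto\Phi_f$ identifies $S_k(\mathrm K_s(N'p^m))$ with the space of holomorphic weight $k$ cusp forms on $\mathrm{GSp}(4,\mathbb A)$ that have trivial central character and are fixed by the corresponding local stable Klingen groups.

The operators $\tau$, $\eta$, $\sigma$, $T$ and $U$ act on these adelic forms through right translation at $p$. By definition [JRS, Chap. 11], the resulting operators on classical forms are $\tau_p$, $\eta_p$, $\sigma_p$, $T^s_{0,1}(p)$ and $T^s_{1,0}(p)$.

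The representation $\pi_p$ in Theorem 1.1 comes from the following result.

**Theorem 5.1** (Schmidt [S2, Theorem 5.5 and Corollary 5.4]; see also [S1]). *Let $F$ be as in Sect. 1.2. Then $\Phi_F$ generates an irreducible cuspidal automorphic representation $\otimes_v\pi_v$ with trivial central character. It is a pure tensor, and its component at each prime $q$ is a newform of $\pi_q$, whose paramodular level is the exponent of $q$ in $N$. In particular, $F$ is a Hecke eigenform at every prime.*

With the normalizations of Sect. 1.2, $\lambda_p$ and $\mu_p$ are the eigenvalues of $T_{0,1}$ and $T_{1,0}$ on the newform of $\pi_p$.

*Proof of Theorem 1.1.* Let $V$ be the span of the right translates of $\Phi_F$ under $\mathrm{GSp}(4,\mathbb Q_p)$. By Theorem 5.1, $V\cong\pi_p$ has paramodular level $n\ge2$ and newform $\Phi_F$. Cusp forms are square integrable modulo the center, so $V$ is unitary. Section 4 therefore applies with $v=\Phi_F/\|\Phi_F\|$, $\lambda=\lambda_p$ and $\mu=\mu_p$. Adelization is injective, so each relation proved there for $v$ holds for $F$.

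The equivalence of $\mu_p=0$, $\sigma_pF=0$ and $T^s_{1,0}(p)F=0$ follows from Theorem 4.2(1). Statements (1) and (2) are Theorem 4.2(3) and Theorem 4.2(4).

Suppose that $\mu_p\ne0$. Then $\sigma_pF\ne0$, the two eigenvalue equations are Theorem 4.2(2), and $\pi_p$ is generic by Corollary 4.4. This proves (3).

Suppose that $\mu_p=0$. Then $Uv=0$, and Theorem 4.3 becomes

$$T^s_{0,1}(p)^2F=-p^3F+\lambda_pT^s_{0,1}(p)F .$$

By Corollary 4.4, $F$ is an eigenvector of $T^s_{0,1}(p)$ if and only if $\pi_p$ is non-generic, and the eigenvalue is then $(1+p^{-1})^{-1}\lambda_p$. This proves (4). ∎
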